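\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label=\textup{(\alph*)},leftmargin=.35in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\arr}[1]{\xrightarrow{#1}}

\title{Mutation-acyclic quivers cannot be amalgamated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Grant asked whether mutation-acyclic quivers can be amalgamated.
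We show that amalgamation fails over every nonempty mutation-acyclic quiver, even over a single vertex, and that weak amalgamation fails as well.
Consequently, among the countable quivers whose finite subquivers are mutation-acyclic, there is neither a universal one nor a generic one.
The obstruction is a set of vertex weightings that is compatible with mutation and with passing to subquivers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quiver} is a directed multigraph with no loops and no oriented $2$-cycles, and \emph{mutation} is a rule for rewiring a quiver around one of its vertices~\cite{FZ}.
A quiver is \emph{mutation-acyclic} if some sequence of mutations rids it of all oriented cycles.
A theorem of A.~Buan, B.~Marsh, and I.~Reiten~\cite{BMR} says that this property passes to full subquivers.
This paper concerns the opposite process, in which mutation-acyclic quivers are assembled into larger ones.

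Suppose that two quivers $R_1$ and $R_2$ share a full subquiver~$Q$.
An \emph{amalgam} of $R_1$ and $R_2$ over $Q$ is a quiver that contains copies of both as full subquivers, in such a way that the two copies of $Q$ coincide.
A class of quivers has the \emph{amalgamation property} if any two of its members have an amalgam in the class over any common subquiver.
For a class closed under full subquivers and disjoint unions, this is exactly the condition for the existence of a \emph{Fra\"iss\'e limit}: a countable homogeneous quiver whose finite subquivers are the members of the class~\cite{Fraisse}.

The class of all finite quivers has the amalgamation property, and its Fra\"iss\'e limit appears in B.~Grant's study of infinite quivers~\cite{Grant}.
Grant asks there whether mutation-acyclic quivers can be amalgamated to obtain new mutation-acyclic quivers.

It is known that gluing two mutation-acyclic quivers \emph{without adding anything} can destroy mutation-acyclicity; see \cite[Example~6.11]{Warkentin} and \cite[Section~6]{Neville}.
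This does not decide the question.
An amalgam may have arbitrary arrows between its two halves, and any number of additional vertices.
This freedom can repair a bad gluing (Example~\ref{eg:repair}), and a negative answer has to exclude every way of using it.

Our main result answers Grant's question, over every possible base.

\begin{theorem}
\label{thm:main}
Let $Q$ be a nonempty mutation-acyclic quiver.
\begin{enumerate}
\item There are two mutation-acyclic quivers, each obtained by adding two vertices to $Q$, that have no mutation-acyclic amalgam over $Q$.
\item Let $u\ne v$ be vertices of $Q$.
There are infinitely many mutation-acyclic quivers, each obtained by adding two vertices to $Q$, no two of which have a mutation-acyclic amalgam even over $\{u,v\}$.
\end{enumerate}
\end{theorem}

Figure~\ref{fig:bowtie} shows an instance of (a) in which $Q$ is a single vertex.
It is verified in Example~\ref{eg:bowtie}.

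\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\node (v) at (0,0) {$v$};
\node (x) at (-2.2,0.9) {$x$};
\node (y) at (-2.2,-0.9) {$y$};
\node (xx) at (2.2,0.9) {$x'$};
\node (yy) at (2.2,-0.9) {$y'$};
\draw[->] (v) -- node[above] {\small $2$} (x);
\draw[->] (x) -- node[left] {\small $6$} (y);
\draw[->] (y) -- node[below] {\small $10$} (v);
\draw[->] (xx) -- node[above] {\small $2$} (v);
\draw[->] (yy) -- node[right] {\small $6$} (xx);
\draw[->] (v) -- node[below] {\small $10$} (yy);
\end{tikzpicture}
\caption{Two mutation-acyclic triangles with a common vertex.
No choice of arrows between $\{x,y\}$ and $\{x',y'\}$ makes this quiver mutation-acyclic.}
\label{fig:bowtie}
\end{figure}

Part (b) rules out the \emph{weak amalgamation property}, which is the standard substitute when amalgamation fails~\cite{Ivanov,KR}.
It has the following consequences for infinite quivers whose finite subquivers are all mutation-acyclic.
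If such a quiver contains every countable quiver of this kind, then it has at least continuum many vertices (Corollary~\ref{cor:universal}).
In the space of countable quivers of this kind, every isomorphism class is meager, and a comeager set of quivers have no self-embedding other than the identity (Corollary~\ref{cor:generic}).

The proof of Theorem~\ref{thm:main} uses \emph{framings}.
A framing of a quiver assigns a number to each vertex, thought of as the number of arrows that it receives from one extra frozen vertex.
We call a framing \emph{acyclic} if mutations can make the quiver acyclic and the framing nonnegative at the same time.
The argument has two steps.

First, an acyclic framing restricts to an acyclic framing of every subquiver (Proposition~\ref{prop:restriction}).
So the two halves of a mutation-acyclic amalgam carry acyclic framings that agree on their overlap, whatever the rest of the amalgam looks like.
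This step combines the Bongartz completion of P.~Cao, Y.~Gyoda, and T.~Yurikusa~\cite{CGY} with a lemma of S.~Neville~\cite{Neville} on green vertices, which rests on work of A.~Seven~\cite{Seven}.

Second, by adding two vertices to $Q$, we can confine the restrictions to $Q$ of \emph{all} acyclic framings to an arbitrarily thin cone, whose direction we are free to choose within an open set (Proposition~\ref{prop:pinning}).
Two disjoint cones then give two extensions that cannot be amalgamated.
The tendency of frozen vertices to align under long mutation sequences has been studied by M.~Gekhtman and T.~Nakanishi~\cite{GN}, and by A.~Burcroff and S.~Neville~\cite{BN}.
Here we need the alignment to happen in a prescribed direction, and uniformly over infinitely many acyclic seeds.

Grant asks the same question for three other classes of quivers.
For two of them, quivers with a maximal green sequence and quivers with a finite forkless part, a negative answer follows quickly from known results (Propositions~\ref{prop:mgs} and~\ref{prop:forks}).
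We do not treat the third, quivers with a reddening sequence.

\subsection*{Overview of the paper}
Section~\ref{sec:prelim} fixes our conventions and states the results that we quote.
Section~\ref{sec:framings} introduces acyclic framings and derives the obstruction to amalgamation.
Section~\ref{sec:tech} analyzes the framings of an acyclic quiver in which one vertex is adjacent to all the others.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, where we also work out two small cases.
Section~\ref{sec:app} treats infinite quivers and the two other classes just mentioned.

\section{Quivers, mutation, and amalgams}
\label{sec:prelim}

We write $[a]_+=\max(a,0)$.
This operation, like absolute values and inequalities, is applied to vectors entry by entry.

\begin{definition}
We identify a \emph{quiver} $Q$ on a vertex set $V=V(Q)$ with a skew-symmetric integer matrix $(b_{ij})_{i,j\in V}$.
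If $b_{ij}=m>0$, we write $i\to j$ or $i\arr{m}j$.
The set $V$ is finite unless we say otherwise.
A vertex is a \emph{source} if it has no incoming arrows, and a \emph{sink} if it has no outgoing arrows.
The quiver $Q^{\op}$ has matrix $(-b_{ij})$.

For $I\subseteq V$, the \emph{subquiver} $Q|_I$ has matrix $(b_{ij})_{i,j\in I}$; thus all subquivers are full.
We also say that $Q$ is an \emph{extension} of $Q|_I$.
An \emph{embedding} $R\to Q$ is an isomorphism from $R$ onto a subquiver of $Q$.
\end{definition}

\begin{definition}
The \emph{mutation} of $Q$ at $k\in V$ is the quiver $\mu_k(Q)$ with matrix
\begin{equation}
\label{eq:mutation}
b'_{ij}=\begin{cases}
-b_{ij} & \text{if } k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ & \text{otherwise.}
\end{cases}
\end{equation}
For a word $\ww=k_1\cdots k_m$ in the alphabet $V$, we put $\mu_\ww=\mu_{k_m}\circ\cdots\circ\mu_{k_1}$.
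It is undone by the reversed word.
The quiver $Q$ is \emph{acyclic} if it has no oriented cycle, and \emph{mutation-acyclic} if $\mu_\ww(Q)$ is acyclic for some~$\ww$.
\end{definition}

\begin{definition}
\label{def:amalgam}
Let $R_1$ and $R_2$ be extensions of a quiver $P$.
An \emph{amalgam} of $R_1$ and $R_2$ over $P$ (or over $V(P)$) is a quiver $D$ with embeddings $g_1\colon R_1\to D$ and $g_2\colon R_2\to D$ that agree on $V(P)$.
The images of $g_1$ and $g_2$ may overlap elsewhere, and need not cover $D$.

A class of quivers has the \emph{amalgamation property} if, for every member $P$, any two extensions of $P$ in the class have an amalgam over $P$ in the class.
It has the \emph{weak amalgamation property} if every member $P$ has an extension $Q$ in the class such that any two extensions of $Q$ in the class have an amalgam over $P$ in the class.
\end{definition}

\begin{example}
\label{eg:repair}
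The acyclic quivers $a\arr2x\arr2b$ and $b\arr2y\arr2a$ extend the quiver on $\{a,b\}$ with no arrows.
Their union is an oriented $4$-cycle of double arrows, which is not mutation-acyclic \cite[Example~6.11]{Warkentin}.
Now add four arrows from $x$ to $y$.
Mutation at $a$ cancels these arrows and leaves the two paths $x\arr2a\arr2y$ and $x\arr2b\arr2y$.
So the two quivers do have a mutation-acyclic amalgam over $\{a,b\}$.
\end{example}

\begin{definition}
\label{def:framing}
A \emph{framing} of $Q$ is a vector $\theta\in\RR^{V}$.
We put $\mu_k(Q,\theta)=(\mu_k(Q),\theta')$, where
\begin{equation}
\label{eq:framing}
\theta'_k=-\theta_k,\qquad
\theta'_j=\theta_j+[\theta_k]_+[b_{kj}]_+-[-\theta_k]_+[-b_{kj}]_+\quad (j\ne k).
\end{equation}
When $Q$ is understood, $\mu_\ww(\theta)$ denotes the framing in the pair $\mu_\ww(Q,\theta)$.
\end{definition}

Formula \eqref{eq:framing} is the rule \eqref{eq:mutation} for the row of one additional vertex.
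We will use the following immediate properties freely.
\begin{itemize}[leftmargin=.25in]
\item The map $\theta\mapsto\mu_\ww(\theta)$ is a homeomorphism of $\RR^V$.
It commutes with multiplication by positive scalars, and it maps $\ZZ^V$ onto itself.
\item If all letters of $\ww$ lie in $I$, then $\mu_\ww$ commutes with $(Q,\theta)\mapsto(Q|_I,\theta|_I)$.
\item Mutation commutes with $(Q,\theta)\mapsto(Q^{\op},-\theta)$.
\end{itemize}

\begin{definition}
Fix a quiver $Q_0$ on $V$, and regard the standard basis vectors $e_i$ of $\ZZ^V$ as framings of $Q_0$.
The \emph{$C$-matrix} $C_\ww$ of a word $\ww$ has rows $\mu_\ww(e_i)$, $i\in V$.
Its columns are called \emph{$c$-vectors}.
A vertex $k$ is \emph{green} (resp., \emph{red}) after $\ww$ if column $k$ of $C_\ww$ is nonnegative (resp., nonpositive).
\end{definition}

The proof of Theorem~\ref{thm:main} relies on the following four known results.

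\begin{theorem}[Sign coherence \cite{DWZ}]
\label{thm:sign}
After any word, each vertex is green or red.
\end{theorem}

\begin{theorem}[Bongartz completion \cite{CGY,CL}]
\label{thm:bongartz}
For every word $\ww$ and every $I\subseteq V$, there is a word $\ww'$ in the alphabet $I$ such that all vertices of $I$ are green after $\ww\ww'$.
\end{theorem}

To translate from the sources, take principal coefficients at $Q_0$, and consider the cluster variables of the seed at $\ww$ that are indexed by $V\setminus I$.
By~\cite{CGY}, they belong to a seed in which all the other cluster variables have nonnegative $c$-vectors.
By~\cite{CL}, the seeds that contain a given set of cluster variables are connected by mutations that keep these variables.

\begin{theorem}[{\cite[Lemma~5.5]{Neville}}]
\label{thm:green}
If $Q_0$ is acyclic, then for every word $\ww$, the vertices that are green after $\ww$ span an acyclic subquiver of $\mu_\ww(Q_0)$.
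\end{theorem}

\begin{theorem}[\cite{CK,CKLP}]
\label{thm:CK}
Suppose that $Q$ and $\mu_\ww(Q)$ are both acyclic, and let $\theta\in\ZZ^V$.
Then, up to a permutation of the vertices, $\mu_\ww(Q,\theta)$ can be obtained from $(Q,\theta)$ by a sequence of mutations at sinks and sources.
\end{theorem}

Indeed, the acyclic seeds form a connected subgraph of the exchange graph \cite[Corollary~4]{CK}.
The exchange graph does not depend on the coefficients~\cite{CKLP}, so we may use the coefficients given by the single frozen row~$\theta$.
Finally, a mutation between two acyclic quivers takes place at a sink or a source: mutating an acyclic quiver at the middle of a path $i\to k\to j$ creates the cycle $i\to j\to k\to i$.

\section{Acyclic framings}
\label{sec:framings}

\begin{definition}
A framing $\theta\in\ZZ^V$ of $Q$ is \emph{acyclic} if there is a word $\ww$ such that $\mu_\ww(Q)$ is acyclic and $\mu_\ww(\theta)\ge0$.
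We denote the set of acyclic framings by $\Sigma(Q)$.

For each word $\ww$ such that $\mu_\ww(Q)$ is acyclic, we call
\[
\{\theta\in\RR^V \mid \text{all entries of $\mu_\ww(\theta)$ are positive}\}
\]
an \emph{acyclic chamber} of $Q$.
\end{definition}

By a \emph{cone} we mean a subset of $\RR^V$ that is closed under multiplication by positive scalars; it need not be convex.
An acyclic chamber is a nonempty open cone, and its integer points lie in $\Sigma(Q)$.

\begin{example}
\label{eg:point}
A quiver with one vertex has two acyclic chambers, $\RR_{>0}$ and $\RR_{<0}$.
For the quiver $a\arr2b$, the framing $(1,-1)$ is not acyclic, because every mutation simply reverses the arrows and negates the framing.
\end{example}

\begin{lemma}
\label{lem:basic}
Let $Q$ be a mutation-acyclic quiver.
\begin{enumerate}
\item For every word $\ww$, we have $\Sigma(\mu_\ww(Q))=\mu_\ww(\Sigma(Q))$.
\item Some $\theta\in\Sigma(Q)$ has no zero entries.
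\item We have $\Sigma(Q^{\op})=-\Sigma(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition.
Part (b) holds because a nonempty open cone contains an integer point off the coordinate hyperplanes.

For (c), take an acyclic quiver with a nonnegative framing $\lambda$.
Mutate once at each vertex, visiting the head of each arrow before its tail.
Each mutation takes place at a sink with a nonnegative entry, so by \eqref{eq:framing} it negates that entry and changes no other.
We end at the same quiver with framing $-\lambda$.
Thus each $\theta\in\Sigma(Q)$ can be mutated to a nonpositive framing of an acyclic quiver.
Passing to opposites gives $-\theta\in\Sigma(Q^{\op})$.
The reverse inclusion follows by symmetry.
\end{proof}

\begin{proposition}
\label{prop:restriction}
If $\theta\in\Sigma(D)$ and $I\subseteq V(D)$, then $\theta|_I\in\Sigma(D|_I)$.
\end{proposition}

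\begin{proof}
Write $(D,\theta)=\mu_\ww(D_0,\lambda)$, where $D_0$ is acyclic and $\lambda\ge0$.
We take $C$-matrices with respect to $D_0$.
For every word $\mathbf u$ we have
\begin{equation}
\label{eq:bundle}
\mu_{\mathbf u}(\lambda)=\sum_i\lambda_i\,\mu_{\mathbf u}(e_i)
\end{equation}
(cf.\ \cite{CL2} and \cite[Section~2]{Neville}).
To see this, induct on the length of $\mathbf u$.
By Theorem~\ref{thm:sign}, the $k$th entries of the vectors $\mu_{\mathbf u}(e_i)$ are all nonnegative or all nonpositive.
So these vectors and their nonnegative combinations lie in one of the two closed half-spaces on which the map \eqref{eq:framing} is linear.
Hence \eqref{eq:bundle} survives a further mutation at $k$.

Choose $\ww'$ as in Theorem~\ref{thm:bongartz}, and put $(D',\theta')=\mu_{\ww'}(D,\theta)$.
All vertices of $I$ are green after $\ww\ww'$.
So $\theta'|_I\ge0$ by \eqref{eq:bundle}, and $D'|_I$ is acyclic by Theorem~\ref{thm:green}.
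Since the letters of $\ww'$ lie in $I$, we have $\mu_{\ww'}(D|_I,\theta|_I)=(D'|_I,\theta'|_I)$.
\end{proof}

We can now state our obstruction.
Note that its conclusion does not mention the amalgam.

\begin{corollary}
\label{cor:obstruction}
Suppose that $R_1$ and $R_2$ have a mutation-acyclic amalgam over a set of vertices $I$.
Then there are framings $\theta^1\in\Sigma(R_1)$ and $\theta^2\in\Sigma(R_2)$, with no zero entries, such that $\theta^1|_I=\theta^2|_I$.
\end{corollary}

\begin{proof}
Let $D$, $g_1$, $g_2$ be such an amalgam.
By Lemma~\ref{lem:basic}(b), some $\theta\in\Sigma(D)$ has no zero entries.
By Proposition~\ref{prop:restriction}, we may take $\theta^1=\theta\circ g_1$ and $\theta^2=\theta\circ g_2$.
\end{proof}

\section{Technical Lemmas}
\label{sec:tech}

Throughout this section, $H$ is a nonempty acyclic quiver, and $n_{ij}=[b_{ij}]_+$ is the number of arrows from $i$ to $j$ in $H$.
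We abbreviate $\theta|_{V(H)}$ to $\theta|_H$.

\begin{definition}
A set $S\subseteq V(H)$ is \emph{initial} if $i\to j$ and $j\in S$ imply $i\in S$.
A \emph{source word} for $S$ lists each element of $S$ once, with $i$ before $j$ whenever $i\to j$.
We denote mutation along a source word for $S$ by $\mu_S$.

Each step of $\mu_S$ takes place at a source, and the net effect on $H$ is to reverse the arrows from $S$ to its complement.
In particular $\mu_{V(H)}(H)=H$.
We denote the bijection that $\mu_{V(H)}$ induces on the framings of $H$ by $c_H$.
\end{definition}

The formulas in the next lemma are a form of the recursion for C.~M.~Ringel's cluster-additive functions~\cite{Ringel}.

\begin{lemma}
\label{lem:formula}
Given a framing $\theta$ of $H$, define $f\in\RR^{V(H)}$ recursively by
\begin{equation}
\label{eq:f}
f_j=\theta_j+\sum_i n_{ij}[f_i]_+ .
\end{equation}
Then for every initial set $S$,
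\[
\mu_S(\theta)_j=\begin{cases}
-f_j+\sum_{k\in S}n_{jk}[f_k]_+ & \text{if } j\in S,\\[2pt]
\phantom{-}\theta_j+\sum_{i\in S}n_{ij}[f_i]_+ & \text{if } j\notin S.
\end{cases}
\]
In particular, $\mu_S$ does not depend on the choice of a source word.
\end{lemma}

\begin{proof}
Mutation at a source does not change the numbers $|b_{ij}|$.
If the source is $k$ and its current entry is $t$, then by \eqref{eq:framing} the mutation replaces $t$ by $-t$ and adds $|b_{jk}|[t]_+$ to the entry at each other vertex $j$.

Let $j\in S$.
The neighbors of $j$ that are mutated before $j$ are exactly the vertices $i$ with $i\to j$.
So, by induction, the entry at $j$ equals $f_j$ when its turn comes.
The neighbors mutated after $j$ are the vertices $k\in S$ with $j\to k$, which gives the first formula.
If $j\notin S$, then its mutated neighbors are the vertices $i\in S$ with $i\to j$, which gives the second.
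\end{proof}

\begin{definition}
For an initial set $S$, let $K_S$ be the set of framings of $H$ that are nonpositive on $S$ and nonnegative off $S$.
Let $K(H)$ be the union of the sets $K_S$.
\end{definition}

The set $K(H)$ contains all nonnegative and all nonpositive framings.
If $\theta\in K_S$, then $f$ agrees with $\theta$ on $S$, so $\mu_S(\theta)=|\theta|$ by Lemma~\ref{lem:formula}.
Thus $\mu_S$ maps $K_S$ onto the nonnegative orthant.
As $\mu_S$ is a bijection,
\begin{equation}
\label{eq:K}
\mu_S(\theta)\ge0\iff\theta\in K_S .
\end{equation}

\begin{definition}
\label{def:apex}
Let $p\in\ZZ^{V(H)}$ have all entries at least $2$.
The acyclic quiver $H^p$ is obtained from $H$ by adding a vertex $z$, the \emph{apex}, and arrows $j\arr{p_j}z$ for all $j\in V(H)$.
We let $F(H^p)$ be the set of framings $\theta$ of $H^p$ such that
\[
\theta|_H\ge0\qquad\text{and}\qquad p\cdot\theta|_H+2\theta_z\ge0 .
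\]
We define the linear map $U_H$ on $\RR^{V(H)}$ by $(U_Hf)_j=f_j-\sum_kn_{jk}f_k$.
\end{definition}

The next lemma shows that $F(H^p)$ absorbs the framings that we care about, and that one more application of $c_{H^p}$ turns them toward $p$.

\begin{lemma}
\label{lem:forward}
Let $G=H^p$, with apex $z$, and let $\theta$ be a framing of $G$.
\begin{enumerate}
\item If $\theta\in F(G)$, or $\theta_z\ge0$, or $\theta\in K(G)$, then $c_G(\theta)\in F(G)$.
\item If $\theta\in F(G)$, then $c_G(\theta)|_H=sp-U_Hf$ for some $f\in\RR^{V(H)}$ and $s\in\RR$ with $f\ge0$ and $2s\ge p\cdot f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:f} to $G$.
Write $f$ for the vector of values on $V(H)$, and $s$ for the value at $z$, so that $s=\theta_z+p\cdot[f]_+$.

Suppose first that $\theta\in F(G)$ or $\theta_z\ge0$.
We claim that
\begin{equation}
\label{eq:s}
2s\ge p\cdot[f]_+ .
\end{equation}
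This is clear if $\theta_z\ge0$.
If $\theta\in F(G)$, then $f\ge\theta|_H\ge0$, and so
\[
2s=2\theta_z+2p\cdot f\ge 2p\cdot f-p\cdot\theta|_H\ge p\cdot f .
\]
Since all $p_j\ge2$, the inequality \eqref{eq:s} gives $s\ge[f_j]_+\ge0$ for all $j\in V(H)$.
By Lemma~\ref{lem:formula}, the framing $\theta'=c_G(\theta)$ has $\theta'_z=-s$ and
\begin{equation}
\label{eq:next}
\theta'_j=-f_j+\sum_{k\in V(H)}n_{jk}[f_k]_++p_js\;\ge\; p_js-[f_j]_+\;\ge\;0
\end{equation}
for $j\in V(H)$.
Using \eqref{eq:s} again, together with $p\cdot p\ge4$, we get
\[
p\cdot\theta'|_H+2\theta'_z\;\ge\;(p\cdot p)s-p\cdot[f]_+-2s\;\ge\;(p\cdot p-4)s\;\ge\;0 .
\]
Thus $\theta'\in F(G)$.
When $\theta\in F(G)$ we have $f\ge0$, so \eqref{eq:s} and \eqref{eq:next} also prove~(b).

It remains to treat $\theta\in K(G)$ with $\theta_z<0$.
The only initial set of $G$ that contains $z$ is $V(G)$.
Hence $\theta\le0$ and $c_G(\theta)=|\theta|\in F(G)$.
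\end{proof}

We next locate all the acyclic framings of $H^p$.

\begin{lemma}
\label{lem:slices}
Let $G=H^p$, with apex $z$, and let $\theta\in\Sigma(G)$.
Then $\theta=c_G^m(\eta)$ for some $m\in\ZZ$ and some framing $\eta$ with $\eta_z\ge0$ and $\eta|_H\in K(H)$.
\end{lemma}

\begin{proof}
An initial set $S$ of $H$ is also initial in $G$.
For such a set and for $r\in\ZZ$, put
\[
P(r,S)=\mu_S\bigl(G,c_G^r(\theta)\bigr).
\]
We claim that this family of framed quivers is closed under mutation at sinks and sources.
The quiver in $P(r,S)$ is $G$ with the arrows leaving $S$ reversed.
There are three kinds of vertices.
\begin{itemize}[leftmargin=.25in]
\item A vertex $j\in S$ is not a source, since $z\to j$.
It is a sink exactly when $S\setminus\{j\}$ is initial.
Then some source word for $S$ ends in $j$, so mutation at $j$ gives $P(r,S\setminus\{j\})$.
\item A vertex $j\in V(H)\setminus S$ is not a sink, since $j\to z$.
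It is a source exactly when $S\cup\{j\}$ is initial, and then mutation at $j$ gives $P(r,S\cup\{j\})$.
\item The apex is a source only when $S=V(H)$, and a sink only when $S=\varnothing$.
Mutation at $z$ exchanges $P(r,V(H))$ and $P(r+1,\varnothing)$.
\end{itemize}
This proves the claim.

We have $P(0,\varnothing)=(G,\theta)$ and $\theta\in\Sigma(G)$.
So by Theorem~\ref{thm:CK}, some $P(r,S)$ has a nonnegative framing.
By \eqref{eq:K}, applied to $G$, the framing $\eta=c_G^r(\theta)$ is nonpositive on $S$ and nonnegative elsewhere.
Take $m=-r$.
\end{proof}

The exponent $m$ in Lemma~\ref{lem:slices} is arbitrary.
The key point is that, after the apex is deleted, only two powers of $c_H$ are needed.

\begin{lemma}
\label{lem:window}
If $\theta\in\Sigma(H^p)$, then $\theta|_H\in K(H)$ or $c_H(\theta|_H)\in K(H)$.
\end{lemma}

\begin{proof}
Let $G=H^p$, and write $\theta=c_G^m(\eta)$ as in Lemma~\ref{lem:slices}.
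If $m=0$, then $\theta|_H=\eta|_H\in K(H)$.
If $m>0$, then $\theta\in F(G)$ by Lemma~\ref{lem:forward}(a), so $\theta|_H$ is nonnegative and again lies in $K(H)$.

Suppose that $m<0$.
The map $c_G$ consists of $\mu_{V(H)}$ followed by $\mu_z$.
Therefore $\mu_{V(H)}(G,\theta)=\mu_z(G,c_G(\theta))$, and restricting to $H$ gives
\begin{equation}
\label{eq:back}
c_H(\theta|_H)=\mu_z\bigl(c_G^{m+1}(\eta)\bigr)\big|_H .
\end{equation}
If $m=-1$, the right-hand side equals $\eta|_H$, because $z$ is a sink of $G$ and $\eta_z\ge0$.
So it lies in $K(H)$.

For $m\le-2$ we pass to the quiver $G'=\mu_z(G)^{\op}=(H^{\op})^p$.
To each framing $\zeta$ of $G$ we associate the framing $\zeta^\dagger=-\mu_z(\zeta)$ of $G'$.
Let $\ww$ be the reverse of a source word for $V(H)$, followed by the letter $z$.
Then $\mu_\ww$ takes $\mu_z(G,\zeta)$ to $\mu_z(G,c_G^{-1}(\zeta))$.
On the other hand, $\ww$ is a source word for $V(G')$ in $G'$.
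Passing to opposites, we obtain
\[
\bigl(c_G^{-1}(\zeta)\bigr)^\dagger=c_{G'}(\zeta^\dagger).
\]
Now $\eta^\dagger_z=\eta_z\ge0$ and $-m-1\ge1$.
So Lemma~\ref{lem:forward}(a), applied to $G'$, gives
\[
\bigl(c_G^{m+1}(\eta)\bigr)^\dagger=c_{G'}^{-m-1}(\eta^\dagger)\in F(G').
\]
In particular, this framing is nonnegative on $V(H)$.
Hence the right-hand side of \eqref{eq:back} is nonpositive, and it lies in $K(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Our extensions are built by applying Definition~\ref{def:apex} twice.
The first apex selects a direction.
The second lets us invoke Lemma~\ref{lem:window}, so that a single mutation sequence moves all acyclic framings toward that direction.

\begin{definition}
\label{def:R}
Let $Q$ be a nonempty acyclic quiver, and let $p\in\ZZ^{V(Q)}$ have all entries at least $2$.
Put $H=Q^p$, with apex $x$, and $G=H^{(2,\dots,2)}$, with apex $y$.
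Fix a source word $\ww$ for $V(H)$.
For $r\ge0$, we define
\[
E_r(Q,p)=\mu_{\ww^r}(G),
\]
where $\ww^r$ is the word $\ww$ repeated $r$ times.
\end{definition}

The quiver $E_r(Q,p)$ is mutation-acyclic because $G$ is acyclic.
Its restriction to $V(H)$ is $\mu_{\ww^r}(H)=H$, so it is an extension of $Q$ by the two vertices $x$ and $y$.
The arrows at $y$ are given by
\begin{equation}
\label{eq:yrow}
(b_{yj})_{j\in V(H)}=c_H^r(-2,\dots,-2).
\end{equation}

\begin{lemma}
\label{lem:E}
In the setting of Definition~\ref{def:R}, the following hold.
\begin{enumerate}
\item If $\theta\in\Sigma(E_2(Q,p))$, then $\theta|_Q\ge0$.
\item If $\theta\in\Sigma(E_3(Q,p))$, then $\theta|_Q=sp-U_Qf$ for some $f\ge0$ and $s$ with $2s\ge p\cdot f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\in\Sigma(E_r(Q,p))$.
By Lemma~\ref{lem:basic}(a), we have $\theta=\mu_{\ww^r}(\zeta)$ for some $\zeta\in\Sigma(G)$.
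Thus $\theta|_H=c_H^r(\zeta|_H)$.
By Lemma~\ref{lem:window}, one of $\zeta|_H$ and $c_H(\zeta|_H)$ lies in $K(H)$.

We now apply Lemma~\ref{lem:forward} to the quiver $H=Q^p$.
By part (a) of that lemma, $c_H$ maps both $K(H)$ and $F(H)$ into $F(H)$.
So in either case $c_H^2(\zeta|_H)\in F(H)$.
For $r=2$ this proves (a).
For $r=3$, Lemma~\ref{lem:forward}(b) gives~(b).
\end{proof}

\begin{example}
\label{eg:bowtie}
Let $Q$ be a single vertex $v$, and let $p=2$.
Then $H$ is $v\arr2x$, and $c_H$ maps $(-2,-2)\mapsto(2,2)\mapsto(10,-6)$.
By \eqref{eq:yrow}, the quiver $T=E_2(Q,p)$ is the triangle
\[
v\arr2x\arr6y\arr{10}v .
\]
By Lemma~\ref{lem:E}(a), every acyclic framing of $T$ is nonnegative at $v$.
By Lemma~\ref{lem:basic}(c), every acyclic framing of $T^{\op}$ is nonpositive at $v$.
Corollary~\ref{cor:obstruction} now shows that $T$ and $T^{\op}$ have no mutation-acyclic amalgam over $\{v\}$.
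These are the two triangles in Figure~\ref{fig:bowtie}.
\end{example}

\begin{example}
\label{eg:swap}
Let $Q$ have two vertices $u,v$ and no arrows, and let $p=(3,2)$.
In the coordinates $(u,v,x)$, the map $c_H$ sends
\[
(-2,-2,-2)\mapsto(2,2,2)\mapsto(34,22,-12)\mapsto(368,246,-134).
\]
So $E_3(Q,p)$ has the arrows
\[
u\arr3x,\qquad v\arr2x,\qquad x\arr{134}y,\qquad y\arr{368}u,\qquad y\arr{246}v .
\]
By Lemma~\ref{lem:E}(b), each of its acyclic framings satisfies $(\theta_u,\theta_v)=(3s-f_u,\,2s-f_v)$, where $f_u,f_v\ge0$ and $3f_u+2f_v\le2s$.
Hence either $\theta_u=\theta_v=0$ or $\theta_u>\theta_v>0$.
By Corollary~\ref{cor:obstruction}, no mutation-acyclic quiver contains two copies of $E_3(Q,p)$ that share $u$ and $v$ with their roles exchanged.
\end{example}

When $p$ is large, the term $U_Qf$ in Lemma~\ref{lem:E}(b) is negligible.
This gives the following statement.

\begin{proposition}
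\label{prop:pinning}
Let $Q$ be a nonempty mutation-acyclic quiver, and let $O\subseteq\RR^{V(Q)}$ be an open cone that meets an acyclic chamber of $Q$.
Then $Q$ has a mutation-acyclic extension $R$, with two additional vertices, such that
\[
\theta|_Q\in O\cup\{0\}\qquad\text{for all }\theta\in\Sigma(R).
\]
\end{proposition}

\begin{proof}
Suppose first that $Q$ is acyclic and that $O$ contains a vector with positive entries.
Being an open cone, $O$ then contains a vector $q$ with positive integer entries.
Let $\|\cdot\|$ be the $\ell^1$-norm.
Choose $\varepsilon>0$ such that $q+e\in O$ whenever $\|e\|\le\varepsilon$, and choose $\beta$ such that $\|U_Qf\|\le\beta\|f\|$ for all $f$.
Fix an integer $N\ge2$ with $2\beta/N^2\le\varepsilon$, and put $R=E_3(Q,Nq)$.

Let $\theta\in\Sigma(R)$.
By Lemma~\ref{lem:E}(b), we have $\theta|_Q=sNq-U_Qf$, where $f\ge0$ and
\[
2s\ge Nq\cdot f\ge N\|f\| .
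\]
If $s=0$, then $f=0$ and $\theta|_Q=0$.
Otherwise $s>0$ and
\[
\Bigl\|\frac{\theta|_Q}{sN}-q\Bigr\|\le\frac{\beta\|f\|}{sN}\le\frac{2\beta}{N^2}\le\varepsilon ,
\]
so $\theta|_Q\in O$.

In general, there is a word $\mathbf u$ such that $Q'=\mu_{\mathbf u}(Q)$ is acyclic and the open cone $O'=\mu_{\mathbf u}(O)$ contains a vector with positive entries.
Let $R'$ be the extension just constructed for $Q'$ and $O'$, and let $R$ be obtained from $R'$ by mutating along the reverse of $\mathbf u$.
Then $R$ is a mutation-acyclic extension of $Q$.
If $\theta\in\Sigma(R)$, then $\mu_{\mathbf u}(\theta)\in\Sigma(R')$.
Therefore $\mu_{\mathbf u}(\theta|_Q)\in O'\cup\{0\}$, that is, $\theta|_Q\in O\cup\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (b).
The function $\theta\mapsto\theta_u/\theta_v$ is continuous and open on the set where $\theta_v\ne0$.
So its values on an acyclic chamber of $Q$ include an open interval.
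Inside this interval, choose pairwise disjoint nonempty open intervals $J_1,J_2,\dots$, and put
\[
O_m=\{\theta\in\RR^{V(Q)} \mid \theta_v\ne0\text{ and }\theta_u/\theta_v\in J_m\}.
\]
Each $O_m$ is an open cone that meets an acyclic chamber.
Let $R_m$ be the extension of $Q$ that Proposition~\ref{prop:pinning} provides for $O_m$.
If $\theta\in\Sigma(R_m)$ has no zero entries, then $\theta_u/\theta_v\in J_m$.
Since the intervals are disjoint, Corollary~\ref{cor:obstruction} shows that no two of the quivers $R_m$ have a mutation-acyclic amalgam over $\{u,v\}$.

If $Q$ has at least two vertices, then (a) follows from (b), because an amalgam over $Q$ is also an amalgam over $\{u,v\}$.
If $Q$ has one vertex, then (a) is Example~\ref{eg:bowtie}.
\end{proof}

\section{Applications}
\label{sec:app}

We first restate Theorem~\ref{thm:main} in the language of Definition~\ref{def:amalgam}.

\begin{corollary}
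\label{cor:wap}
The class of mutation-acyclic quivers has neither the amalgamation property nor the weak amalgamation property.
In particular, it has no Fra\"iss\'e limit.
\end{corollary}

\begin{proof}
Let $P$ be any quiver with two vertices.
By Theorem~\ref{thm:main}(b), every mutation-acyclic extension $Q$ of $P$, including $P$ itself, has two mutation-acyclic extensions with no mutation-acyclic amalgam over $P$.
\end{proof}

We now allow infinite vertex sets.
The entries $b_{ij}$ are still integers.

\begin{definition}
A quiver is \emph{locally mutation-acyclic} if all of its finite subquivers are mutation-acyclic.
Let $\mathcal X$ be the set of locally mutation-acyclic quivers on $\NN=\{0,1,2,\dots\}$, with the topology of entrywise convergence.
For a mutation-acyclic quiver $Q$ on $\{0,\dots,n\}$, let $\mathcal X_Q$ be the set of extensions of $Q$ in $\mathcal X$.
\end{definition}

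The space $\mathcal X$ is closed in a countable power of the discrete space $\ZZ$, so the Baire category theorem applies to it.
The sets $\mathcal X_Q$ form a basis of its topology.
They are nonempty: subquivers of $Q$ are mutation-acyclic~\cite{BMR}, so we may extend $Q$ by isolated vertices.

The disjoint union of all finite mutation-acyclic quivers, one from each isomorphism class, is a countable locally mutation-acyclic quiver that contains every finite one.
The next corollary shows that nothing similar holds one step higher.
The passage from a failure of weak amalgamation to Corollaries~\ref{cor:universal} and~\ref{cor:generic}(a) is standard, cf.~\cite{Ivanov,KR,KK}; we include the short arguments.

\begin{corollary}
\label{cor:universal}
Let $Y$ be a locally mutation-acyclic quiver into which every member of $\mathcal X$ embeds.
Then $Y$ has at least $2^{\aleph_0}$ vertices.
\end{corollary}

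\begin{proof}
We define a mutation-acyclic quiver $Q_s$ for each finite binary string $s$.
For the empty string, take two isolated vertices $0$ and $1$.
Given $Q_s$, use Theorem~\ref{thm:main}(b) to choose extensions $Q_{s0}$ and $Q_{s1}$ that have no mutation-acyclic amalgam over $\{0,1\}$.
In each of them, label the new vertices by the next two integers.

Every infinite binary string $\sigma$ determines a quiver $X_\sigma\in\mathcal X$, the union of the $Q_s$ over the prefixes $s$ of $\sigma$.
Choose embeddings $g_\sigma\colon X_\sigma\to Y$.
Suppose that $\sigma\ne\tau$ and that $g_\sigma$ and $g_\tau$ agree on $\{0,1\}$.
If $s$ is the longest common prefix of $\sigma$ and $\tau$, then a finite subquiver of $Y$ is an amalgam of $Q_{s0}$ and $Q_{s1}$ over $\{0,1\}$, a contradiction.
So the map $\sigma\mapsto(g_\sigma(0),g_\sigma(1))$ is injective.
\end{proof}

\begin{remark}
The bound is attained by the disjoint union of all members of $\mathcal X$.
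It does not drop if we allow $Y$ to be mutated finitely many times before each embedding, as for the universal quivers of~\cite{FIL}.
To see this, apply the corollary to the disjoint union of all the quivers $\mu_\ww(Y)$.
\end{remark}

\begin{corollary}
\label{cor:generic}
The following hold in $\mathcal X$.
\begin{enumerate}
\item For each $Y\in\mathcal X$, the quivers that embed into $Y$ form a meager set.
In particular, every isomorphism class is meager.
\item The quivers whose only self-embedding is the identity form a comeager set.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Fix vertices $a,b$ of $Y$.
It suffices to show that the set $Z$ of those $X\in\mathcal X$ that have an embedding into $Y$ with $0\mapsto a$ and $1\mapsto b$ is nowhere dense.
Take a basic open set $\mathcal X_Q$; after shrinking it, we may assume that $0,1\in V(Q)$.
Let $R_1$ and $R_2$ be mutation-acyclic extensions of $Q$ with no mutation-acyclic amalgam over $\{0,1\}$.
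They cannot both embed into $Y$ with $0\mapsto a$ and $1\mapsto b$.
So one of the nonempty open sets $\mathcal X_{R_1},\mathcal X_{R_2}\subseteq\mathcal X_Q$ misses $Z$.

(b) Fix ordered pairs $(u,v)\ne(u',v')$ of natural numbers with $u\ne v$ and $u'\ne v'$.
It suffices to show that the set $Z$ of those $X\in\mathcal X$ that have a self-embedding with $u\mapsto u'$ and $v\mapsto v'$ is nowhere dense.
Take a basic open set $\mathcal X_Q$ with $u,v,u',v'\in V(Q)$.
The polynomial $\theta_u\theta_{v'}-\theta_{u'}\theta_v$ is nonzero.
So an acyclic chamber of $Q$ contains a point with no zero entries at which $\theta_u/\theta_v\ne\theta_{u'}/\theta_{v'}$.
Choose disjoint open intervals $J$ and $J'$ around these two ratios.
By Proposition~\ref{prop:pinning}, there is a mutation-acyclic extension $R$ of $Q$ such that every $\theta\in\Sigma(R)$ with no zero entries satisfies
\[
\theta_u/\theta_v\in J\qquad\text{and}\qquad\theta_{u'}/\theta_{v'}\in J'.
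\]
Suppose that some $X\in\mathcal X_R$ has a self-embedding $g$ with $g(u)=u'$ and $g(v)=v'$.
Let $D$ be the subquiver of $X$ on $V(R)\cup g(V(R))$, and choose $\theta\in\Sigma(D)$ with no zero entries.
By Proposition~\ref{prop:restriction}, both $\theta$ and $\theta\circ g$ give acyclic framings of $R$.
The first shows that $\theta_{u'}/\theta_{v'}\in J'$, and the second that $\theta_{u'}/\theta_{v'}\in J$.
This is impossible, so $\mathcal X_R$ misses $Z$.
\end{proof}

We return to finite quivers, and to two more of the classes in Grant's question.

A \emph{maximal green sequence} is a word in which each mutation takes place at a green vertex, and after which all vertices are red.
It determines a list of $c$-vectors: at each step, record the column of the vertex that is about to be mutated.
Every acyclic quiver has a maximal green sequence, obtained by reversing a source word.
The obstruction in the next proof is the ``target before source'' phenomenon of~\cite{BHIT}.

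\begin{proposition}
\label{prop:mgs}
The class of quivers with a maximal green sequence does not have the amalgamation property.
\end{proposition}

\begin{proof}
Let $D$ be any amalgam over $\{a,b\}$ of the two acyclic quivers in Example~\ref{eg:repair}.
It contains the cycle $a\arr2x\arr2b\arr2y\arr2a$.
Suppose that $D$ has a maximal green sequence.
By a theorem of G.~Muller (\cite{Muller}, see also~\cite{KD}), the $c$-vectors in its list that are supported on a given subquiver form, in the same order, the list of a maximal green sequence of that subquiver.

Applied to single vertices, this shows that each $e_i$ occurs in the list exactly once.
The quiver $i\arr2j$ has only one maximal green sequence, and its list is $e_j,e_i$.
So $e_j$ precedes $e_i$ for each of the four double arrows $i\arr2j$ in our cycle, which is impossible.
\end{proof}

A quiver has a \emph{finite forkless part}~\cite{Ervin} if all but finitely many quivers in its mutation class are \emph{forks} in the sense of M.~Warkentin~\cite{Warkentin}.
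We need only two facts from these sources.
In a fork, any two vertices are joined by at least two arrows.
An acyclic quiver in which any two vertices are joined by at least two arrows has a finite forkless part.

\begin{proposition}
\label{prop:forks}
The class of quivers with a finite forkless part does not have the amalgamation property.
\end{proposition}

\begin{proof}
Let $H$ be the quiver $a\arr2b$.
Extend it to $R_1$ by an isolated vertex $x$, and to $R_2$ by a vertex $y$ with $y\arr2a$ and $y\arr2b$.
The mutation classes of $H$ and $R_1$ are finite, and $R_2$ has a finite forkless part by the second fact above.

Let $D$ be any amalgam of $R_1$ and $R_2$ over $H$, and mutate it along the word $(ab)^m$.
By Lemma~\ref{lem:formula} and induction on $m$, the resulting quiver has
\[
(b_{ya},b_{yb})=c_H^m(2,2)=(2+8m,\;2-8m),
\]
while $b_{xa}=b_{xb}=0$.
So the mutation class of $D$ contains infinitely many quivers, even up to isomorphism, that are not forks.
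\end{proof}

\end{document}
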